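\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Kc}{\mathcal K}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Wc}{\mathcal W}
\renewcommand{\gg}{\mathfrak g}
\newcommand{\hg}{\mathfrak h}
\newcommand{\mg}{\mathfrak m}
\newcommand{\ag}{\mathfrak a}
\newcommand{\ee}{\mathrm e}
\newcommand{\ie}{\mathrm i}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\Hev}{H_c^{\mathrm{even}}}
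\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title[Projections in Lie group $C^*$-algebras]{On projections in $C^*$-algebras of exponential solvable Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, from the coadjoint action, which exponential solvable Lie groups have nonzero projections in their $C^*$-algebras and which have stably finite $C^*$-algebras. Up to equivalence of multiples, projections correspond to compactly supported cohomology classes on invariant open subsets of $\gg^*$ that have positive integral over every relatively closed orbit. We also construct a completely solvable Lie group whose $C^*$-algebra is stably projectionless although its unitary dual has a nonempty quasi-compact open subset.
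\end{abstract}

\maketitle

\section{Introduction}

The method of coadjoint orbits describes the unitary dual of an exponential Lie group $G$ as a topological space \cite{LL94}, but it has not so far decided whether $C^*(G)$ contains a nonzero projection. There is none if $G$ is nilpotent, every open coadjoint orbit provides one, and the general problem is recorded as open in \cite{BB16}. It is tied to finiteness, since a $C^*$-algebra fails to be stably finite exactly when some nonzero projection over it has zero $K_0$-class \cite[Prop.~2.1]{BB21}.

The support of a projection is a quasi-compact open subset of $\widehat G$. If there is no nonempty subset of this kind, then $C^*(G)$ is even AF-embeddable \cite{Ga20}. For the groups $\RR^n\rtimes\RR$, the existence of such a subset is equivalent to the existence of projections and to a sign condition on eigenvalues (see \cite{GKT92} and \cite[Ex.~3.3]{BB21}). Open points of the dual were studied in \cite{KT96}. The relation between quasi-compact open sets, stable finiteness, and the Lie algebra is the subject of the paper \cite{BB21} by I.~and D.~Belti\c t\u a. They proved that stable finiteness is equivalent to stable projectionlessness when $\dim G\notin4\ZZ$, and they settled several families of examples. These results do not tell which groups have projections.

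In this paper we solve the projection problem for all exponential Lie groups. Let $U\subseteq\gg^*$ be invariant and locally closed. We call a class $\alpha\in\Hev(U;\RR)$ \emph{positive} if
\[
\int_\Oc\alpha>0\quad\text{for every coadjoint orbit $\Oc$ that is closed in }U,
\]
where orbits carry their symplectic orientation. Our main results are as follows.
\begin{enumerate}[(1)]
\item $C^*(G)$ contains a nonzero projection if and only if some nonempty invariant open set $U\subseteq\gg^*$ carries a positive class (Corollary~\ref{main-cor}). Up to equivalence of multiples, the projections over $C^*(G)$ are classified by the pairs $(U,\alpha)$ with $\alpha$ positive and rational, and the integrals of $\alpha$ are the ranks of the projection (Theorem~\ref{main}).
\item $C^*(G)$ is not stably finite if and only if there is such a pair with $U\ne\emptyset$ and $\int_U\alpha=0$ (Corollary~\ref{main-cor}). There is an analogous criterion for every subquotient (Theorem~\ref{finite}).
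\item Every subquotient of $C^*(G)$ has the same $K$-theory as the corresponding subset of $\gg^*$, compatibly with all six-term exact sequences (Theorem~\ref{orbitK}).
\item The cohomological condition cannot be replaced by quasi-compactness. There is a completely solvable group $G$ for which $\widehat G$ has a nonempty quasi-compact open subset and $C^*(G)$ is stably projectionless (Theorem~\ref{dunce}).
\end{enumerate}
We do not treat non-exponential groups or AF-embeddability.

For (3) we use the deformation of a group to its Lie algebra, a standard tool in $K$-theory (cf.~\cite{ENN93}). The $K$-theory of particular ideals in the $C^*$-algebras of nilpotent groups was studied in \cite{Ew20} and \cite{GK22}. Here we localize the deformation over $\gg^*/G$ and identify it over each orbit. To pass from $K$-classes to projections we use comparison in the Cuntz semigroup; a related statement for simple $C^*$-algebras is in the appendix of \cite{EGLN20}. The positivity condition is reminiscent of Sullivan's duality between transverse forms and foliation cycles \cite{Su76}. The example in (4) starts from a multi-fan in the spirit of \cite{HM03}.

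The paper is organized as follows. Section~\ref{S2} contains the $C^*$-algebraic tools, in particular a criterion for a $K_0$-class of a type~I algebra to have a multiple represented by a projection (Proposition~\ref{positive}). In Section~\ref{S3} we compute the $K$-theory of the subquotients of $C^*(G)$. Section~\ref{S4} combines these results to prove (1) and (2), and identifies the obstruction for a quasi-compact open set to be a support (Corollary~\ref{obstruction}). Section~\ref{S5} is devoted to examples.

\subsection*{General notation}
A Lie group is exponential if its exponential map is bijective. We write $g\xi$ for the coadjoint action, and ``invariant'' refers to that action. An orbit $\Oc$ of dimension $2d$ is diffeomorphic to $\RR^{2d}$. It is oriented by canonical coordinates $(u_1,\lambda_1,\dots,u_d,\lambda_d)$ with $\{u_i,\lambda_j\}=\delta_{ij}$, for the Poisson bracket given by $\{x,y\}=[x,y]$ on $\gg$. The symbol $\int_\Oc\alpha$ denotes the integral of the component of degree $2d$ of $\alpha\vert_\Oc$. We put $K^*(Y):=K_*(C_0(Y))$, and $H_c^*$ is \v Cech cohomology with compact supports. For open $U\subseteq\gg^*$, real classes are thus represented by closed compactly supported forms.

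We write $\Kc$ for the compact operators, and $\widetilde B$, $\widehat B$ for the unitization and the spectrum of a $C^*$-algebra $B$. A projection \emph{over} $B$ is a projection in some $M_m(B)$. Murray--von Neumann equivalence is denoted by $\sim$, and $kp$ is the direct sum of $k$ copies of $p$.

\section{$K$-theoretic tools, traces, and existence of projections}\label{S2}

\subsection{Fields of $C^*$-algebras}

The following lemma is an elementary relative of the results of \cite{Da09}.

\begin{lemma}\label{cube}
If all fibres of a $C([0,1]^m)$-algebra $B$ have zero $K$-theory, then $K_*(B)=0$.
\end{lemma}

\begin{proof}
By induction, regarding $B$ as a field over the first coordinate, we may assume $m=1$. For $a<b<c$ the Mayer--Vietoris sequence gives
\[
K_*(B\vert_{[a,c]})\simeq K_*(B\vert_{[a,b]})\oplus K_*(B\vert_{[b,c]}).
\]
Hence a nonzero class stays nonzero on a nested sequence of intervals that shrink to a point. The inductive limit of the corresponding quotients is a fibre, and this contradicts the continuity of $K$-theory.
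\end{proof}

We also need a special case of \cite[Prop.~3.53]{Wi07}.

\begin{lemma}\label{induced}
Let $\beta$ be an action of $\RR$ on $B$, and let $u\colon\widehat B\to\RR$ be continuous with $u(\pi\circ\beta_{-s})=u(\pi)+s$. Let $q\colon B\to B_0$ be the quotient corresponding to $u^{-1}(0)$. Then $b\mapsto(s\mapsto q(\beta_{-s}b))$ is an isomorphism $B\to C_0(\RR,B_0)$ that carries $\beta$ to translation.
\end{lemma}

\subsection{Traces on type I algebras}

In the rest of this section $B\neq0$ is a separable type~I $C^*$-algebra, and \emph{every nonempty closed subset of $\widehat B$ is assumed to contain a closed point}. Let $\Mc$ be the set of closed points, that is, of irreducible representations with $\pi(B)=\Kc(\mathcal H_\pi)$. An element is full if and only if no $\pi\in\Mc$ annihilates it. Each $\pi\in\Mc$ induces $\rk_\pi\colon K_0(B)\to\ZZ$, which we extend linearly to $K_0(B)\otimes\RR$.

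Fix a strictly positive $h\in B$ of norm one, and put $h_\epsilon:=(h-\epsilon)_+$ and $B_\epsilon:=\overline{h_\epsilon Bh_\epsilon}$. The algebras $B_\epsilon$ lie in the Pedersen ideal, and their union is dense. Hence every $x\in K_0(B)$ can be written, for some $m$ and $\epsilon>0$, as
\begin{equation}\label{ef}
x=[e]-[f],\qquad f\in M_m(\CC1),\quad e-f\in M_m(B_\epsilon),
\end{equation}
with projections $e$ and $f$. Then $\rk_\pi x=\Tr\pi(e-f)$. The space $\widehat B$ is quasi-compact if and only if some $h_\epsilon$ is full \cite[3.3.7]{Di77}. All traces below are lower semicontinuous, with values in $[0,\infty]$.

\begin{lemma}\label{traces}
Assume that $h_{\epsilon_0}$ is full. Let $\Tc$ be the set of densely defined traces with $\tau(h_{\epsilon_0})=1$, with the topology of pointwise convergence on the Pedersen ideal.
\begin{enumerate}[\rm(i)]
\item $\Tc$ is compact and convex, and contains a multiple of $\Tr\circ\pi$ for every $\pi\in\Mc$.
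\item Every densely defined trace has the form $\tau=\int_\Mc\Tr\circ\pi\,d\nu_\tau(\pi)$ for a positive measure $\nu_\tau$.
\item For $x\in K_0(B)\otimes\RR$, the function $\widehat x(\tau):=\int_\Mc\rk_\pi x\,d\nu_\tau(\pi)$ is continuous and affine on $\Tc$.
\end{enumerate}
\end{lemma}

\begin{proof}
Densely defined traces are the same as positive tracial functionals on the Pedersen ideal \cite[\S5.6]{Pe79}. That ideal is generated algebraically by $h_{\epsilon_0}$, so the elements of $\Tc$ are uniformly bounded at each of its points. This gives compactness. Each $\pi\in\Mc$ maps the Pedersen ideal onto the finite-rank operators, which completes (i).

The disintegration over $\widehat B$ in (ii) is \cite[8.8.5]{Di77}. For almost all $\pi$ we have $\Tr\pi(h_{\epsilon_0})<\infty$, hence $\pi\in\Mc$ by fullness. Finally, for $x$ as in \eqref{ef} we have $\widehat x(\tau)=\tau(e-f)$, and (iii) follows.
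\end{proof}

For a positive matrix $a$ over $B$, we write $[a]$ for its Cuntz class and put $d_\tau(a):=\lim_n\tau(a^{1/n})$. We use the following known comparison result.

\begin{lemma}\label{comparison}
If $0<\gamma<1$ and $d_\tau(a)\le\gamma\, d_\tau(b)$ for all traces $\tau$, then for every $\delta>0$ there is $k\ge1$ with $k[(a-\delta)_+]\le k[b]$.
\end{lemma}

\begin{proof}
Since $B$ is exact, the functionals on its Cuntz semigroup are the $d_\tau$; see \cite[\S4]{ERS11} and \cite[Rem.~2.29]{BK04}. By \cite[Prop.~2.2.6]{Ro13}, if $s$ is dominated by $t$ under all functionals and $s'\ll s$, then $Ms'\le Nt$ for integers with $M/N$ larger than any prescribed number less than~$1$. Apply this to $s=(n+1)[a]$ and $t=n[b]$, where $(n+1)\gamma\le n$, with $M/N>n/(n+1)$. Then $k=Nn$ works.
\end{proof}

\subsection{A $K$-theoretic condition for the existence of projections}

\begin{proposition}\label{positive}
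Let $x\in K_0(B)\otimes\RR$ satisfy $\rk_\pi x>0$ for all $\pi\in\Mc$.
\begin{enumerate}[\rm(i)]
\item The space $\widehat B$ is quasi-compact. For every $y\in K_0(B)\otimes\RR$ and $\delta>0$ there is a constant $C$ with
\[
|\rk_\pi y|+\Tr\pi(h_\delta)\le C\rk_\pi x\quad\text{for all }\pi\in\Mc.
\]
\item If $x\in K_0(B)$, then some positive multiple of $x$ is the class of a full projection over $B$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) The class $x$ comes from $K_0(B_\epsilon)\otimes\RR$ for some $\epsilon>0$. No $\pi\in\Mc$ can vanish on $B_\epsilon$, so $h_\epsilon$ is full. By Lemma~\ref{traces}, $\widehat x$ is strictly positive and continuous on the compact set $\Tc$. A multiple of it therefore dominates the continuous function $\tau\mapsto|\widehat y(\tau)|+\tau(h_\delta)$. Now evaluate at the traces $\Tr\circ\pi$.

(ii) Write $x$ as in \eqref{ef}, with $\epsilon<1$. We will show that a multiple of $f$ is equivalent to a subprojection of the same multiple of $e$.

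Step 1: cutting $e$ and $f$. Since $\rank\pi(h_{\epsilon/2})\le(4/\epsilon)\Tr\pi(h_{\epsilon/4})$, part (i) gives an integer $C\ge1$ with
\[
R_\pi:=m\rank\pi(h_{\epsilon/2})\le C\rk_\pi x\quad\text{for all }\pi\in\Mc.
\]
Put $L:=C+1$ and choose $\epsilon>s_0>\dots>s_L>\epsilon/2$. Let $g_i\ge0$ be a continuous function on $[0,1]$ that vanishes exactly on $[0,s_i]$ and equals $1$ on $[\epsilon,1]$. Define
\[
u_i:=g_i(h)\in B,\qquad v_i:=(s_i1-h)_+\in\widetilde B,
\]
acting diagonally on matrices. These elements commute with $e$ and $f$. Moreover $ev_i=fv_i$ and $u_iv_i=0$, while $u_{i+1}+v_i$ is invertible. In the Cuntz semigroup of $\widetilde B$ we thus have
\[
[f]\le[fu_{i+1}]+[ev_i],\qquad [eu_i]+[ev_i]\le[e].
\]
Let $a$, $b$, $w$ be the direct sums, over $0\le i<L$, of the elements $fu_{i+1}$, $eu_i$, $ev_i$, respectively. The class of a projection is compact, so there is $\delta>0$ with
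\begin{equation}\label{cut}
L[f]\le[(a-\delta)_+]+[w],\qquad [b]+[w]\le L[e].
\end{equation}

Step 2: comparing $a$ and $b$. Let $\pi\in\Mc$. The range projection of $\pi(u_i)$ has finite rank, commutes with $\pi(e)$ and $\pi(f)$, and acts as a unit on $\pi(e-f)$. Hence $\rank\pi(eu_i)-\rank\pi(fu_i)=\rk_\pi x$. In particular $b$ is full. Summing over $i$, we get
\[
\rank\pi(b)-\rank\pi(a)\ge L\rk_\pi x-\rank\pi(fu_L)\ge\rk_\pi x\ge\frac{R_\pi}C\ge\frac{\rank\pi(b)}{CL}.
\]
Put $\gamma:=1-1/(CL)$. A trace with $d_\tau(b)<\infty$ is densely defined because $b$ is full, so Lemma~\ref{traces}(ii) gives $d_\tau(a)\le\gamma\,d_\tau(b)$. This inequality is trivial for the other traces. By Lemma~\ref{comparison} and \eqref{cut}, there is $k\ge1$ with $kL[f]\le kL[e]$.

Step 3: conclusion. We may now write $kLe=f'+p$, with orthogonal projections $f'$ and $p$ over $\widetilde B$ and $f'\sim kLf$. The scalar parts of $e$ and $f$ coincide, so the scalar part of $p$ has rank zero. Thus $p$ is a projection over $B$ with $[p]=kLx$. It is full, since $\rank\pi(p)=kL\rk_\pi x>0$ for all $\pi\in\Mc$.
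\end{proof}

\section{$K$-theory of subquotients of $C^*(G)$}\label{S3}

Let $G$ be an exponential Lie group. We use the following published facts.

\begin{enumerate}[(A)]
\item The group $G$ is type~I. For $\xi\in\gg^*$ there is a subalgebra $\hg$ with $\xi([\hg,\hg])=0$ and $\xi+\hg^\perp\subseteq G\xi$, and the character $\exp x\mapsto\ee^{\ie\xi(x)}$ of $\exp\hg$ induces an irreducible representation $\pi_\xi$ \cite[Ch.~VI]{BCD72}. The map $G\xi\mapsto\pi_\xi$ is a homeomorphism $\gg^*/G\to\widehat G$ \cite{LL94}. Thus each invariant locally closed set $Y\subseteq\gg^*$ determines a subquotient $C^*_Y(G)$, and all subquotients arise in this way.

\item There is a finite partition of $\gg^*$ into invariant sets $\Omega_1,\dots,\Omega_l$ such that each $\Omega_1\cup\dots\cup\Omega_j$ is open, each $\Omega_j/G$ is homeomorphic to a subset of $\gg^*$, and each $C^*_{\Omega_j}(G)$ has continuous trace \cite{Cu92}.

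\item Let $\gg=\mg\dotplus\RR D$, where $\mg$ is an ideal. Put $M=\exp\mg$, and let $r\colon\gg^*\to\mg^*$ be the restriction map. For an orbit $\Oc\subseteq\gg^*$, the set $Z:=r(\Oc)$ is a locally closed submanifold, and one of the following holds:
\begin{itemize}
\item[(C1)] $\Oc=r^{-1}(Z)$, and for an $M$-orbit $\Oc'\subseteq Z$ the map $(u,\eta)\mapsto\exp(uD)\eta$ is a diffeomorphism $\RR\times\Oc'\to Z$;
\item[(C2)] $Z$ is an $M$-orbit, and $r\colon\Oc\to Z$ is a diffeomorphism.
\end{itemize}
For $\xi\in\Oc$, the restriction $\pi_\xi\vert_M$ is the direct integral of the representations $\pi_{\exp(uD)r(\xi)}$, $u\in\RR$, in case (C1), and is $\pi_{r(\xi)}$ in case (C2). See \cite[Chs.~I and VI]{BCD72}.
\end{enumerate}

By (B), every nonzero subquotient satisfies the standing assumption of Section~\ref{S2}. Indeed, given a nonempty closed subset of its spectrum, take the last layer that meets it. Every point of that intersection is closed.

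\subsection{The deformation to the Lie algebra}

For $t\in[0,1]$ let $G_t$ be the space $\gg$ with the product
\[
x*_ty:=t^{-1}\log(\exp tx\,\exp ty),\qquad x*_0y:=x+y.
\]
The product is smooth in $(t,x,y)$. The Haar measure of $G_t$ is $j(tx)\,dx$, where $j$ is smooth and $j(0)=1$. Let $\Ac=\Ac^G$ be the $C^*$-algebra of this group bundle. It is a separable $C([0,1])$-algebra with fibres $C^*(G_t)$, and the isomorphisms $G_t\to G$, $x\mapsto\exp tx$, trivialize it over $(0,1]$.

For $t>0$, the coadjoint orbits of $G_t$ are those of $G$. The representation of $G_t$ associated with $\xi$ is $\pi_{\xi,t}(x)=\pi_{\xi/t}(\exp tx)$. We also put $\pi_{\xi,0}(x):=\ee^{\ie\xi(x)}$. These are all the irreducible representations of $\Ac$.

The next lemma may be compared with the theory of variable groups in \cite{LL94}. We give a direct proof.

\begin{lemma}\label{continuous}
The map $\kappa\colon\widehat\Ac\to\gg^*/G$, $\pi_{\xi,t}\mapsto G\xi$, is continuous.
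\end{lemma}

\begin{proof}
Let $\pi_n:=\pi_{\xi_n,t_n}$ converge to $\pi_{\xi,t}$, so that $t_n\to t$. It suffices to show that $G\xi_n\to G\xi$ along a subsequence. For $t>0$ this follows from (A), and it is clear if $t_n=0$ for infinitely many $n$. So assume $0<t_n\to0$.

After passing to a subsequence, there are unit vectors $v_n$ whose vector states converge to the character $\pi_{\xi,0}$ \cite[3.4.11]{Di77}. The functions $x\mapsto(\pi_n(x)v_n\mid v_n)$ then converge weak$^*$ in $L^\infty(\gg)$ to $\ee^{\ie\xi}$. Fix a Euclidean norm on $\gg$. It follows that
\[
\delta_n:=\int_{|x|\le3}\Vert\pi_n(x)v_n-\ee^{\ie\xi(x)}v_n\Vert^2\,dx\longrightarrow0.
\]

Choose $\hg_n$ for $\xi_n$ as in (A). We realize $v_n$ as a Borel function on $G_{t_n}$ with $v_n(gy)=\ee^{-\ie\xi_n(y)}v_n(g)$ for $y\in\hg_n$. The norm is the $L^2$-norm for a quasi-invariant measure $\nu_n$ on the coset space, and $(\pi_n(x)v_n)(g)$ is a positive multiple of $v_n(x^{-1}g)$. Write $v_n=|v_n|w_n$, where $w_n$ is a Borel function of modulus one with the same equivariance.

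For $a,b\ge0$ and $|z|=|z'|=1$ one has $b|z-z'|\le2|az-bz'|$. Therefore
\[
\int|v_n(g)|^2\int_{|x|\le3}|w_n(x^{-1}g)-\ee^{\ie\xi(x)}w_n(g)|^2\,dx\,d\nu_n(g)\le4\delta_n.
\]
So there are $g_n\in G_{t_n}$ such that the functions $\phi_n(x):=w_n(x^{-1}g_n)/w_n(g_n)$ converge to $\ee^{\ie\xi}$ in $L^2(\{|x|\le3\})$. With $\hg_n':=\Ad(g_n)\hg_n$ and $\xi_n':=g_n\xi_n$, the equivariance of $w_n$ gives
\[
\phi_n(y*_{t_n}x)=\ee^{\ie\xi'_n(y)}\phi_n(x)\quad\text{for }y\in\hg_n'.
\]
The maps $x\mapsto y*_{t_n}x$ converge in $C^1$ to $x\mapsto y+x$, uniformly for $|x|,|y|\le1$. Taking $L^2$-norms over $|x|\le1$, we obtain
\[
\sup\{|\ee^{\ie\xi_n'(y)}-\ee^{\ie\xi(y)}|: y\in\hg_n',\ |y|\le1\}\longrightarrow0.
\]
Thus the restriction of $\xi_n'-\xi$ to $\hg_n'$ tends to zero in norm. Equivalently, the distance from $\xi$ to $\xi_n'+(\hg_n')^\perp$ tends to zero. That affine space is contained in $G\xi_n$, hence $G\xi_n\to G\xi$.
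\end{proof}

For an invariant locally closed set $Y$, let $\Ac_Y$ be the subquotient of $\Ac$ with spectrum $\kappa^{-1}(Y/G)$. Its fibres at the endpoints give surjections
\begin{equation}\label{evs}
C_0(Y)\xleftarrow{\ \ev_0\ }\Ac_Y\xrightarrow{\ \ev_1\ }C^*_Y(G).
\end{equation}

\subsection{The deformation over one orbit}

Define
\[
\Wc_d:=C_0([0,1]\times\RR^d)\rtimes\RR^d,\qquad s\cdot(t,u):=(t,u+ts).
\]
Its fibre at $t>0$ is $\Kc(L^2(\RR^d))$. Its fibre at $0$ is $C_0(\RR^{2d})$, with coordinates $u_i$ and the Fourier variables $\lambda_i$ dual to the $s_i$. The following proposition is a $C^*$-algebraic counterpart of the construction of global canonical coordinates in \cite{Pe88}.

\begin{proposition}\label{model}
For every coadjoint orbit $\Oc$ of dimension $2d$ there is a $C([0,1])$-linear isomorphism $\Ac_\Oc\otimes\Kc\simeq\Wc_d\otimes\Kc$. It can be chosen so that the induced map $\Oc\to\RR^{2d}$, between the spectra of the fibres at $0$, is a system of canonical coordinates.
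\end{proposition}

\begin{proof}
We use induction on $\dim G$, the case $\dim G=0$ being trivial. Choose $\mg$ and $D$ as in (C). The automorphisms $\ee^{s\ad D}$ of the groups $M_t$ define a $C([0,1])$-linear action $\beta$ of $\RR$ on $\Ac^M$. Since $G_t=M_t\rtimes\RR$, we have $\Ac^G=\Ac^M\rtimes_\alpha\RR$, where $\alpha_s$ acts as $\beta_{ts}$ on the fibre at $t$.

Let $Z'\subseteq\mg^*$ be $G$-invariant and open. By (C), $\pi_{\xi,t}$ vanishes on $\Ac^M_{Z'}\rtimes_\alpha\RR$ exactly when $r(\xi)\notin Z'$. So this ideal is $\Ac^G_{r^{-1}(Z')}$. Passing to quotients, we obtain for $Z=r(\Oc)$
\begin{equation}\label{crossed}
\Ac^G_{r^{-1}(Z)}=\Ac^M_Z\rtimes_\alpha\RR.
\end{equation}

Case (C1). The coordinate $u\colon Z\to\RR$ is constant on $M$-orbits. By Lemma~\ref{continuous} for $M$, it defines a continuous $\beta$-equivariant function on the spectrum of $\Ac^M_Z$. Lemma~\ref{induced} gives $\Ac^M_Z\simeq C_0(\RR)\otimes\Ac^M_{\Oc'}$, with $\beta$ acting by translation on the first factor. Hence $\alpha_s$ acts over $t$ as translation by $ts$. By \eqref{crossed} and the induction hypothesis,
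\[
\Ac^G_\Oc\otimes\Kc\simeq(C_0(\RR)\otimes\Wc_{d-1}\otimes\Kc)\rtimes\RR=\Wc_d\otimes\Kc.
\]

The resulting coordinates on $\Oc$ are $u\circ r$, the function $\lambda(\xi):=\xi(D)$, and the canonical coordinates of $\Oc'$, extended to be $\exp(\RR D)$-invariant and composed with $r$. The map $r$ is Poisson, and $\exp(\RR D)$ acts by Poisson maps. The function $u$ commutes with all functions on $Z$. Finally, $\{\,\cdot\,,\lambda\}$ is differentiation along the flow of $\exp(sD)$. So these coordinates are canonical.

Case (C2). Let $D^*\in\mg^\perp$ satisfy $D^*(D)=1$. The map $(\lambda,\xi)\mapsto\xi+\lambda D^*$ is a homeomorphism $\RR\times\Oc\to r^{-1}(Z)$, and $\lambda$ is constant on $G$-orbits. The dual action on \eqref{crossed} takes $\pi_{\xi,t}$ to $\pi_{\xi+\lambda D^*,t}$. By Lemmas~\ref{continuous} and~\ref{induced},
\[
\Ac^M_Z\rtimes_\alpha\RR\simeq C_0(\RR)\otimes\Ac^G_\Oc,
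\]
and the dual action becomes translation. Takai duality gives $\Ac^M_Z\otimes\Kc\simeq\Ac^G_\Oc\otimes\Kc$. This isomorphism is $C([0,1])$-linear, and over $t=0$ it is $C_0(Z)$-linear. So it induces there the Poisson diffeomorphism $r\colon\Oc\to Z$, and the induction hypothesis for $Z$ completes the proof.
\end{proof}

\subsection{The orbit method in $K$-theory}

\begin{theorem}\label{orbitK}
For every invariant locally closed set $Y\subseteq\gg^*$, both maps in \eqref{evs} induce isomorphisms in $K$-theory. The resulting isomorphisms
\[
\Theta_Y\colon K^*(Y)\to K_*(C^*_Y(G))
\]
commute with all maps in the six-term exact sequences associated with invariant open subsets of $Y$. There are signs $\varepsilon_d$, depending only on $d$, such that for every orbit $\Oc$ of dimension $2d$,
\begin{equation}\label{index}
\rk\Theta_\Oc(x)=\varepsilon_d\int_\Oc\ch(x)\quad\text{for all }x\in K^0(\Oc).
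\end{equation}
\end{theorem}

\begin{proof}
Fix $i\in\{0,1\}$ and let $\mathcal J_Y\subseteq\Ac_Y$ be the kernel of $\ev_i$. We must show that $K_*(\mathcal J_Y)=0$.

If $Y$ is an orbit, Proposition~\ref{model} shows that $\mathcal J_Y$ is stably isomorphic to $C_0(S\times\RR^d)\rtimes\RR^d$, where $S=[0,1]\setminus\{i\}$. Its $K$-theory vanishes by Connes' Thom isomorphism \cite{Co81}, because $C_0(S)$ is contractible.

If $Y\subseteq\Omega_j$, then (B) gives a continuous injection of $Y/G$ into a cube. Composing it with $\kappa$, we make $\mathcal J_Y$ a field over the cube whose fibres are $0$ or of the form $\mathcal J_\Oc$. So Lemma~\ref{cube} applies. In general, $\mathcal J_Y$ has a finite composition series with subquotients $\mathcal J_{Y\cap\Omega_j}$, and again $K_*(\mathcal J_Y)=0$.

Put $\Theta_Y:=(\ev_1)_*(\ev_0)_*^{-1}$. Naturality holds because the evaluations are morphisms of the corresponding extensions.

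For $\Wc_d$, the analogous map is an isomorphism $K^0(\RR^{2d})\to\ZZ$, hence equals $\varepsilon_d\int\ch$ for some sign $\varepsilon_d$. At $t=1$, the isomorphism of Proposition~\ref{model} preserves ranks. At $t=0$, it acts on $K$-theory by an orientation-preserving diffeomorphism and tensoring with a line bundle on $\RR^{2d}$, which is trivial. This proves \eqref{index}.
\end{proof}

\begin{remark}
The algebras in \eqref{evs} are separable and type~I, so the evaluations are $KK$-equivalences by the universal coefficient theorem. By \cite{DM12}, a morphism of $C^*$-algebras over a second countable space $X$ is an $E(X)$-equivalence as soon as it is an $E$-equivalence over every open set. Hence $C^*(G)$ and $C_0(\gg^*)$ are equivalent in ideal-related $E$-theory over $\gg^*/G$.
\end{remark}

\section{Projections and stable finiteness}\label{S4}

For an invariant locally closed set $U$, define
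\[
c_U:=\sum_d\varepsilon_d\ch_d\circ\,\Theta_U^{-1}\colon K_0(C^*_U(G))\to\Hev(U;\QQ),
\]
where $\ch_d$ is the component of degree $2d$ of the Chern character. This map becomes an isomorphism after tensoring with $\QQ$ or $\RR$, and it commutes with extension by zero from invariant open subsets. If $\Oc=G\xi$ is closed in $U$, then Theorem~\ref{orbitK} gives
\begin{equation}\label{rank}
\rk_{\pi_\xi}x=\int_\Oc c_U(x).
\end{equation}

The \emph{support} of a projection $p$ over $C^*_Y(G)$ is the invariant relatively open set $U=\{\xi\in Y\mid\pi_\xi(p)\ne0\}$. Then $p$ is a full projection over $C_U^*(G)$, and we put $c(p):=c_U([p])$.

\begin{theorem}\label{main}
Let $G$ be an exponential Lie group, $Y\subseteq\gg^*$ an invariant locally closed set, and $U\subseteq Y$ a nonempty invariant relatively open set. For projections over $C_Y^*(G)$, the following assertions hold.
\begin{enumerate}[\rm(i)]
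\item If $p$ has support $U$, then $c(p)$ is positive, and $\rank\pi_\xi(p)=\int_{G\xi}c(p)$ whenever $G\xi$ is closed in $U$.
\item For every positive $\alpha\in\Hev(U;\QQ)$ there are $k\ge1$ and a projection $p$ with support $U$ such that $c(p)=k\alpha$.
\item One has $kp\sim kq$ for some $k\ge1$ if and only if $p$ and $q$ have the same support and $c(p)=c(q)$.
\item The set $U$ is the support of a projection if and only if $\Hev(U;\RR)$ contains a positive class. In that case $U/G$ is quasi-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $B:=C_U^*(G)$. The closed points of $\widehat B$ are the orbits closed in $U$, so (i) follows from \eqref{rank}. For (ii), a positive multiple of $\alpha$ equals $c_U(x)$ for some $x\in K_0(B)$. By \eqref{rank}, Proposition~\ref{positive}(ii) applies to $x$.

(iii) Necessity is clear. Conversely, let $p$ and $q$ have support $U$, with $c(p)=c(q)$. Then $[p]-[q]$ is torsion, and after taking multiples we may assume $[p]=[q]$ in $K_0(B)$. Since there is a full projection over $B$, we have $p\oplus e\sim q\oplus e$ for some projection $e$ over $B$. For large $m$, both $mp$ and $mq$ contain a copy of $e$. Hence $p\oplus mp\sim q\oplus mp$ and $p\oplus mq\sim q\oplus mq$. Iterating these relations gives $2mp\sim mp\oplus mq\sim2mq$.

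(iv) Let $\alpha=\sum_jr_j\alpha_j$ be positive, where the sum is finite, $r_j\in\RR$, and the classes $\alpha_j$ are rational. By Proposition~\ref{positive}(i), $U/G$ is quasi-compact, and there is $C$ with $|\int_\Oc\alpha_j|\le C\int_\Oc\alpha$ for all $j$ and all orbits closed in $U$. If $r_j'\in\QQ$ and $C\sum_j|r_j-r_j'|<1$, then $\sum_jr_j'\alpha_j$ is positive, and (ii) applies. The converse is contained in (i).
\end{proof}

\begin{theorem}\label{finite}
The algebra $C_Y^*(G)$ is not stably finite if and only if there are a nonempty invariant relatively open set $U\subseteq Y$ and a positive class in the kernel of $\Hev(U;\RR)\to\Hev(Y;\RR)$.
\end{theorem}

\begin{proof}
By \cite[Prop.~2.1]{BB21}, stable finiteness fails exactly when there is a nonzero projection $p$ with $[p]=0$ in $K_0(C_Y^*(G))$. For such a projection, $c(p)$ is a class as in the statement.

Conversely, the kernel is spanned by rational classes. The approximation in the proof of Theorem~\ref{main}(iv) therefore gives a positive rational class in it. Theorem~\ref{main}(ii) then yields a nonzero projection whose class in $K_0(C_Y^*(G))$ is torsion. A multiple of this projection has zero class.
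\end{proof}

\begin{corollary}\label{main-cor}
For an exponential Lie group $G\ne\{1\}$, the following assertions are equivalent:
\begin{enumerate}[\rm(i)]
\item $C^*(G)$ contains a nonzero projection.
\item $C^*(G)$ is not stably projectionless.
\item There are a nonempty invariant open set $U\subseteq\gg^*$ and a closed form $\alpha$ on $U$, with compact support and components of even degrees, such that $\int_\Oc\alpha>0$ for every coadjoint orbit $\Oc$ closed in $U$.
\end{enumerate}
Moreover, $C^*(G)$ is not stably finite if and only if {\rm(iii)} can be achieved with $\int_U\alpha=0$.
\end{corollary}

\begin{proof}
The cohomology $H_c^*(\gg^*;\RR)$ is concentrated in the top degree, where it is detected by integration. In view of Theorems~\ref{main} and~\ref{finite}, it only remains to prove (ii)$\Rightarrow$(i).

Let $U$ be the support of a nonzero projection. Its intersection with the nonzero vector space $[\gg,\gg]^\perp$ of characters is compact and open in that space, hence empty. So the type~I algebra $C_U^*(G)$ has no nonzero finite-dimensional representation. It therefore has no nonzero bounded trace and no nonzero unital quotient. It has finite nuclear dimension by (B) and \cite[Prop.~2.9, Cor.~2.10]{WZ10}. By \cite{Ro11}, a separable $C^*$-algebra with these three properties is stable. Hence our projection is equivalent to one in $C^*_U(G)\subseteq C^*(G)$.
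\end{proof}

When the cohomology is finite-dimensional, the gap between quasi-compactness and the existence of a projection is witnessed by finitely many orbits.

\begin{corollary}\label{obstruction}
Let $U$ be as in Theorem~\ref{main}. Assume that $U/G$ is quasi-compact and that $E:=\Hev(U;\RR)$ is finite-dimensional. Then exactly one of the following holds:
\begin{enumerate}[\rm(i)]
\item $U$ is the support of a projection.
\item There are orbits $\Oc_1,\dots,\Oc_k$ closed in $U$, with $k\ge1$, and positive integers $m_j$ such that $\sum_jm_j\int_{\Oc_j}\alpha=0$ for all $\alpha\in E$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (ii) excludes positive classes. By Lemma~\ref{traces} and \eqref{rank}, the pairing with traces maps $\Tc$ onto a compact convex subset of $E^*$. If this subset does not contain $0$, a separating functional is a positive class, and (i) holds.

Otherwise the functionals $\int_\Oc\in E^*$ have integral zero with respect to a nonzero positive measure on the closed orbits. As $E^*$ is finite-dimensional, $0$ lies in their convex hull. These functionals are rational, so the coefficients can be chosen rational, and (ii) follows.
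\end{proof}

\begin{remark}
(a) For exponential groups, Corollary~\ref{main-cor} explains the role of the dimension in \cite[Th.~3.1]{BB21}. If $\dim G$ is odd, then $\int_U\alpha=0$ automatically. The map $\iota(\xi)=-\xi$ changes the symplectic orientation of $2d$-dimensional orbits by $(-1)^d$. Hence, if $\alpha=\sum_d\alpha_{2d}$ is positive on $U$, then $\alpha+\sum_d(-1)^d\iota^*\alpha_{2d}$ is positive on $U\cup(-U)$. Its total integral vanishes when $\dim G\in4\ZZ+2$.

(b) Theorems~\ref{main} and~\ref{finite} also cover the groups $G/\Gamma$ with $\Gamma$ discrete and central. One takes $Y=\{\xi\mid\xi(\log\Gamma)\subseteq2\pi\ZZ\}$.
\end{remark}

\section{Examples}\label{S5}

Our examples have the form $G=V^*\rtimes H$, where $H$ is a connected group of triangular operators on a real vector space $V$. Such a group is completely solvable, hence exponential. We have $\gg^*=V\times\hg^*$, and $H$ acts naturally on both factors. An element $\ell\in V^*$ fixes $\eta\in V$ and, up to a fixed sign, adds the functional $X\mapsto\ell(X\eta)$ to $\theta\in\hg^*$.

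If $\eta$ has trivial stabilizer, the orbit of $(\eta,\theta)$ is $H\eta\times\hg^*\simeq H\times\hg^*$. The symplectic form vanishes on $\hg^*$ and pairs it canonically with $\hg$. So the symplectic orientation of $H\times\hg^*$ does not depend on $\eta$.

\subsection{Groups acting on complex polynomials}

\begin{example}
Let $V$ be the space of complex polynomials of degree at most $n$, where $n\ge1$. Let $H$ consist of the maps
\[
P(z)\mapsto\ee^{-s/2}P(\ee^sz+b),\qquad s\in\RR,\ b\in\CC.
\]
The nilradical of $G$ has codimension one, the dilations have eigenvalues of both signs, and there are no open orbits. Let $V_1$ be the set of nonconstant polynomials, and put $U:=V_1\times\hg^*$.

The group $H$ acts freely on $V_1$, with closed orbits. Indeed, suppose that the transforms of $P\in V_1$ by $(s_j,b_j)$ converge in $V_1$. The leading coefficient shows that $s_j$ is bounded above, and then the constant coefficient shows that $b_j$ is bounded. If $s_j\to-\infty$ along a subsequence, the limit would be constant. So $(s_j,b_j)$ is bounded.

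The sphere $\Sigma:=\{\sum_{k=1}^na_kz^k\mid\sum_k|a_k|^2=1\}$ has dimension complementary to that of the $H$-orbits. The transform of $P$ by $(s,b)$ lies in $\Sigma$ exactly when
\[
P(b)=0\quad\text{and}\quad\sum_{k\ge1}\ee^{(2k-1)s}|P^{(k)}(b)/k!|^2=1.
\]
The sum increases strictly from $0$ to $\infty$ as $s$ runs over $\RR$. So each root of $P$ gives one intersection point, whose local intersection number is the multiplicity of the root.

With a suitable orientation, the Poincar\'e dual of $\Sigma\times\{0\}$ is therefore a positive class in $H_c^6(U;\QQ)$, with integral $\deg P$ over $HP\times\hg^*$. By Theorem~\ref{main}, there are $k\ge1$ and a projection with support $U$ whose rank at that orbit is $k\deg P$. For $n\ge2$ this rank function is not locally constant. Since $\dim G=2n+5$ is odd, $C^*(G)$ is not stably finite.
\end{example}

\subsection{Quasi-compact open sets without projections}

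We begin with a combinatorial lemma. The signs used in its proof go back to Alexander's construction of branched coverings of spheres.

\begin{lemma}\label{complex}
There are a pure $2$-dimensional simplicial complex $\Delta$ with vertices $1,\dots,n$, and vectors $v_1,\dots,v_n\in\RR^3$, with the following properties:
\begin{enumerate}[\rm(a)]
\item The vectors of each triangle form a basis of $\RR^3$.
\item Each edge lies in two triangles whose third vectors are on opposite sides of the plane spanned by the vectors of that edge.
\item $H_2(\Delta;\RR)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Triangulate the dunce hat, that is, a disc whose boundary is glued according to the word $aaa^{-1}$. This space is contractible, which gives (c). Orient all triangles as in the disc. Then every edge receives both orientations from the triangles that contain it.

Pass to the barycentric subdivision, whose vertices have types $0,1,2$. Give a small triangle the sign $+$ or $-$ according to whether the order of the types agrees with its orientation. Every edge of the subdivision lies in triangles of both signs.

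Now subdivide each small triangle at a new central vertex, and call the result $\Delta$. Assign the vectors $e_1$, $e_2$, $-e_1-e_2$ to the vertices of types $0,1,2$. Assign $\pm e_3$ to the centre of a triangle of sign $\pm$. Property (a) is clear. For an edge of the barycentric subdivision, (b) holds because both signs occur. For an edge through a centre, it holds because the three planar vectors have sum zero.
\end{proof}

Put $\ag:=\{a\in\RR^n\mid\sum_ia_iv_i=0\}$, acting on $\RR^n$ by $\ee^az:=(\ee^{a_i}z_i)_i$. We count the empty set as a face of $\Delta$, and define the open set
\[
V_0:=\{z\in\RR^n\mid\{i\mid z_i=0\}\in\Delta\}.
\]

\begin{lemma}\label{toric}
For each $z\in V_0$, the map $\ag\to V_0$, $a\mapsto\ee^az$, is injective and proper. Some compact subset of $V_0$ meets every orbit. Moreover, $H_k(V_0;\RR)=0$ for $k\ge3$.
\end{lemma}

\begin{proof}
By (a), an element of $\ag$ is determined linearly by its coordinates outside any given face. If $\ee^{a^{(j)}}z\to z'\in V_0$, then the coordinates of $a^{(j)}$ outside the zero set of $z'$ are bounded. Hence $a^{(j)}$ is bounded. This proves properness, and injectivity follows in the same way.

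Let $\tau$ be a face. We claim that the cones generated by $\{v_i\mid i\in\sigma\setminus\tau\}$, for the triangles $\sigma\supseteq\tau$, cover $\RR^3/\operatorname{span}\{v_i\mid i\in\tau\}$. Their union is closed and has nonempty interior. By (b), it is open away from their faces of codimension at least two. The complement of those faces is connected and dense, so the claim follows.

Now let $z\in V_0$ have zero set $\tau$. By the claim, there is a triangle $\sigma\supseteq\tau$ with
\[
-\sum_{i\notin\tau}\log|z_i|\,v_i=\sum_{i\in\sigma}c_iv_i,\qquad c_i\ge0\text{ for }i\in\sigma\setminus\tau.
\]
Put $c_i:=0$ for $i\notin\sigma$. Define $a_i:=-\log|z_i|-c_i$ for $i\notin\tau$, and $a_i:=-c_i$ for $i\in\tau$. Then $a\in\ag$, and $\ee^az$ belongs to the compact set
\[
\bigcup_{\sigma\in\Delta}\{y\in[-1,1]^n\mid|y_i|=1\text{ for }i\notin\sigma\}\subseteq V_0.
\]

This compact set is the real moment-angle complex of $\Delta$, and it is homotopy equivalent to $V_0$. For $k\ge1$, its $k$-th homology is the direct sum of the groups $\widetilde H_{k-1}(\Delta')$ over the full subcomplexes $\Delta'\subseteq\Delta$ \cite[Th.~2.21]{BBCG10}. Since $\dim\Delta=2$, property (c) shows that these groups vanish for $k\ge3$.
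\end{proof}

We now enlarge this action so that every quasi-compact open set is forced to lie over $V_0$. Let $J$ run over the subsets of $\{1,\dots,n\}$ that are not faces of $\Delta$, and write $z_J:=(z_i)_{i\in J}$. Thus $z\in V_0$ if and only if $z_J\ne0$ for all $J$. Put
\[
V:=\RR^n\times\prod_J(\RR^J\times\RR),
\]
with points $\eta=(z,(x_J,w_J)_J)$. Let $H$ be the group of transformations
\[
z\mapsto\ee^az,\qquad x_J\mapsto\ee^{d_J}\ee^a(x_J+s_Jz_J),\qquad w_J\mapsto\ee^{d_J}w_J,
\]
where $a\in\ag$ and $d_J,s_J\in\RR$. It is triangular, and it is the direct product of $\ag$ and one $(ax+b)$-group $H_J$ for each $J$. The generators $D_J$ and $S_J$ of the parameters $d_J$ and $s_J$ satisfy $[D_J,S_J]=S_J$.

\begin{theorem}\label{dunce}
The unitary dual of the completely solvable group $G=V^*\rtimes H$ has a nonempty quasi-compact open subset, but $C^*(G)$ is stably projectionless.
\end{theorem}

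\begin{proof}
Let $V_1$ be the invariant open set of those $\eta$ for which $z\in V_0$ and $(x_J,w_J)\notin\RR z_J\times\{0\}$ for all $J$. Put $U_1:=V_1\times\hg^*$.

Step 1: the geometry of $U_1$. Write $x_J=c_Jz_J+x_J^\perp$ with $x_J^\perp\perp z_J$, and put $y_J:=x_J^\perp+w_Jz_J$. These coordinates identify
\[
V_1\simeq V_0\times\prod_J\bigl(\RR\times(\RR^J\setminus\{0\})\bigr).
\]
The group $H_J$ acts by $(c_J,y_J)\mapsto\ee^{d_J}(c_J+s_J,y_J)$. Hence $\prod_JH_J$ acts freely and properly, with quotient $V_0\times\prod_JS^{|J|-1}$. The action of $\ag$ on this quotient covers its action on $V_0$.

By Lemma~\ref{toric}, $H$ acts freely on $V_1$, its orbits are closed in $V_1$, and some compact set meets all of them. So $U_1/G$ is a nonempty quasi-compact open subset of $\widehat G$. All coadjoint orbits in $U_1$ are closed in $U_1$ and have dimension $2\dim H$. Their codimension is
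\[
q=\dim V-\dim H=3+\sum_J(|J|-1).
\]
The space $U_1$ is homotopy equivalent to $V_0\times\prod_JS^{|J|-1}$. Poincar\'e duality, the K\"unneth formula, and Lemma~\ref{toric} give
\begin{equation}\label{vanish}
H_c^{2\dim H}(U_1;\RR)\simeq H_q(U_1;\RR)=0.
\end{equation}

Step 2: every invariant open set $U$ with $U/G$ quasi-compact lies in $U_1$. We use an observation from the proof of \cite[Cor.~4.3]{BB21}. Suppose that $F$ is invariant, $U\cap F$ is closed in $U$, and there is a continuous open invariant function $F\to\RR$. Then the image of $U\cap F$ is compact and open in $\RR$, so $U\cap F=\emptyset$.

First let $F$ be the linear subspace $\{z_J=0\}$ of $\gg^*$. On $F$ we have $S_J\eta=0$, so $V^*$ fixes $\theta(S_J)$. The group $H$ multiplies $\theta(S_J)$ by $\ee^{-d_J}$ and $w_J$ by $\ee^{d_J}$. Thus $\theta(S_J)w_J$ is an invariant function on $F$, and it is open. As $J$ is arbitrary, we get $z\in V_0$ throughout $U$.

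Next let $F$ be defined by $z\in V_0$, $w_J=0$, and $x_J\in\RR z_J$. Its intersection with $U$ is closed in $U$. On $F$, the element $X(\eta):=D_J-c_JS_J$ is the unique point of the $\Ad(H)$-invariant line $D_J+\RR S_J$ that annihilates $\eta$. Hence $X(g\eta)=\Ad(g)X(\eta)$ for $g\in H$, and the continuous function $\theta(X(\eta))$ is invariant under both $H$ and $V^*$. It is open, being a nonzero linear function of $\theta$ for each $\eta$. So $U\cap F=\emptyset$ for every $J$, that is, $U\subseteq U_1$.

Step 3: conclusion. Suppose that $p$ is a nonzero projection over $C^*(G)$, with support $U$. Then $U\subseteq U_1$ by Step~2. Every orbit $\Oc\subseteq U$ is closed in $U_1$, so $\int_\Oc c(p)$ can be computed after extending $c(p)$ by zero to $U_1$. By \eqref{vanish} this integral is zero, which contradicts Theorem~\ref{main}(i).
\end{proof}

In particular, this $C^*(G)$ is stably finite. Thus the converse of \cite[Cor.~2.3(ii)]{BB21} fails for exponential Lie groups, and the equivalence between quasi-compact open sets and projections that holds for $\RR^n\rtimes\RR$ does not extend to them.

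\begin{thebibliography}{BBCG10}

\bibitem[BBCG10]{BBCG10} A.~Bahri, M.~Bendersky, F.R.~Cohen, S.~Gitler, The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces. \emph{Adv. Math.} 225 (2010).

\bibitem[BB16]{BB16} I.~Belti\c t\u a, D.~Belti\c t\u a, On $C^*$-algebras of exponential solvable Lie groups and their real ranks. \emph{J. Math. Anal. Appl.} 437 (2016).

\bibitem[BB21]{BB21} I.~Belti\c t\u a, D.~Belti\c t\u a, On stably finiteness for $C^*$-algebras of exponential solvable Lie groups. arXiv:2108.11148.

\bibitem[BCD72]{BCD72} P.~Bernat, N.~Conze, M.~Duflo, et al., \emph{Repr\'esentations des groupes de Lie r\'esolubles}. Dunod, 1972.

\bibitem[BK04]{BK04} E.~Blanchard, E.~Kirchberg, Non-simple purely infinite $C^*$-algebras: the Hausdorff case. \emph{J. Funct. Anal.} 207 (2004).

\bibitem[Co81]{Co81} A.~Connes, An analogue of the Thom isomorphism for crossed products of a $C^*$-algebra by an action of $\RR$. \emph{Adv. Math.} 39 (1981).

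\bibitem[Cu92]{Cu92} B.N.~Currey, The structure of the space of coadjoint orbits of an exponential solvable Lie group. \emph{Trans. Amer. Math. Soc.} 332 (1992).

\bibitem[Da09]{Da09} M.~Dadarlat, Fiberwise $KK$-equivalence of continuous fields of $C^*$-algebras. \emph{J. K-Theory} 3 (2009).

\bibitem[DM12]{DM12} M.~Dadarlat, R.~Meyer, $E$-theory for $C^*$-algebras over topological spaces. \emph{J. Funct. Anal.} 263 (2012).

\bibitem[Di77]{Di77} J.~Dixmier, \emph{$C^*$-algebras}. North-Holland, 1977.

\bibitem[EGLN20]{EGLN20} G.A.~Elliott, G.~Gong, H.~Lin, Z.~Niu, The classification of simple separable $KK$-contractible $C^*$-algebras with finite nuclear dimension. \emph{J. Geom. Phys.} 158 (2020).

\bibitem[ENN93]{ENN93} G.A.~Elliott, T.~Natsume, R.~Nest, The Heisenberg group and $K$-theory. \emph{K-Theory} 7 (1993).

\bibitem[ERS11]{ERS11} G.A.~Elliott, L.~Robert, L.~Santiago, The cone of lower semicontinuous traces on a $C^*$-algebra. \emph{Amer. J. Math.} 133 (2011).

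\bibitem[Ew20]{Ew20} E.~Ewert, Pseudo-differential extension for graded nilpotent Lie groups. arXiv:2002.01875.

\bibitem[Ga20]{Ga20} J.~Gabe, Traceless AF embeddings and unsuspended $E$-theory. \emph{Geom. Funct. Anal.} 30 (2020).

\bibitem[GK22]{GK22} M.~Goffeng, A.~Kuzmin, Index theory of hypoelliptic operators on Carnot manifolds. arXiv:2203.04717.

\bibitem[GKT92]{GKT92} K.~Gr\"ochenig, E.~Kaniuth, K.F.~Taylor, Compact open sets in duals and projections in $L^1$-algebras of certain semi-direct product groups. \emph{Math. Proc. Cambridge Philos. Soc.} 111 (1992).

\bibitem[HM03]{HM03} A.~Hattori, M.~Masuda, Theory of multi-fans. \emph{Osaka J. Math.} 40 (2003).

\bibitem[KT96]{KT96} E.~Kaniuth, K.F.~Taylor, Minimal projections in $L^1$-algebras and open points in the dual spaces of semi-direct product groups. \emph{J. London Math. Soc.} 53 (1996).

\bibitem[LL94]{LL94} H.~Leptin, J.~Ludwig, \emph{Unitary representation theory of exponential Lie groups}. De Gruyter, 1994.

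\bibitem[Pe79]{Pe79} G.K.~Pedersen, \emph{$C^*$-algebras and their automorphism groups}. Academic Press, 1979.

\bibitem[Pe88]{Pe88} N.V.~Pedersen, On the symplectic structure of coadjoint orbits of (solvable) Lie groups and applications. I. \emph{Math. Ann.} 281 (1988).

\bibitem[Ro11]{Ro11} L.~Robert, Nuclear dimension and $n$-comparison. \emph{M\"unster J. Math.} 4 (2011).

\bibitem[Ro13]{Ro13} L.~Robert, The cone of functionals on the Cuntz semigroup. \emph{Math. Scand.} 113 (2013).

\bibitem[Su76]{Su76} D.~Sullivan, Cycles for the dynamical study of foliated manifolds and complex manifolds. \emph{Invent. Math.} 36 (1976).

\bibitem[Wi07]{Wi07} D.P.~Williams, \emph{Crossed products of $C^*$-algebras}. Amer. Math. Soc., 2007.

\bibitem[WZ10]{WZ10} W.~Winter, J.~Zacharias, The nuclear dimension of $C^*$-algebras. \emph{Adv. Math.} 224 (2010).

\end{thebibliography}

\end{document}
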